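# A short proof of Lesieutre's theorem on positive entropy automorphisms of threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lesieutre proved that if a smooth projective threefold $X$ has an automorphism of positive entropy, then $K_X\equiv 0$, or an iterate is imprimitive, or an iterate is not dynamically minimal. We give a short proof of this theorem in its refined form. In the hard case an exceptional divisor has infinite orbit. We construct an invariant field of rational functions whose zeros and poles lie on this orbit, and use elementary intersection theory to show that it has transcendence degree two. This argument also works for $\mathbb Q$-factorial terminal threefolds.

## 1. Introduction

We work over $\mathbb C$. An automorphism $\phi$ of a projective variety $X$ has *positive entropy* if $\phi^*$ has an eigenvalue greater than $1$ on $N^1(X)$. It is *imprimitive* if it preserves a subfield of $\mathbb C(X)$ whose transcendence degree is strictly between $0$ and $\dim X$; equivalently, it preserves a nontrivial rational fibration. It is *not dynamically minimal* if it descends to an automorphism of a terminal variety $Y$ along a birational morphism $X\to Y$ that is not an isomorphism.

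We prove the following result, which combines Theorems 1.2 and 1.5 of [L]. All references to [L] use the numbering of its 2015 arXiv version.

**Theorem 1 (Lesieutre).** *Let $\phi$ be a positive entropy automorphism of a smooth projective threefold $X$. After replacing $\phi$ by an iterate, at least one of the following holds.*

1. *$K_X\equiv0$, and either*
   - *(a) $X$ is an abelian threefold, or*
   - *(b) $K_X$ is torsion and $h^{0,1}(X)=0$.*
2. *$\phi$ is imprimitive, and either*
   - *(a) $K_X$ is semiample and the canonical fibration realizes $\phi$ as imprimitive, or*
   - *(b) a conic bundle $X\to Y$ of relative Picard number $1$ realizes $\phi$ as imprimitive, or*
   - *(c) there are a birational morphism $X'\to X$, a lift $\bar\phi\in\operatorname{Aut}(X')$ of $\phi$, a morphism $\rho:X'\to S$ onto a surface with all fibres of dimension one, and $\psi\in\operatorname{Aut}(S)$ with $\rho\circ\bar\phi=\psi\circ\rho$.*
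3. *$\phi$ is not dynamically minimal: it descends along a divisorial contraction $X\to Y$ to an automorphism of a terminal threefold $Y$, and either*
   - *(a) $Y$ is smooth, or*
   - *(b) $Y$ has a unique singular point, analytically isomorphic to $w^2+x^2+y^2+z^2=0$, to $w^2+x^2+y^2+z^3=0$, or to the cone over the Veronese surface.*

### Previous work

Results of Mori [Mo], Wiśniewski [W] and Zhang [Z] reduce the problem to one hard case: a divisorial contraction whose exceptional divisor $E$ is not $\phi$-periodic. Lesieutre treats this case in three stages.

- He determines the numerical classes of the curves $E\cap\phi^n(E)$ by a case analysis on the cones of ruled surfaces [L, §§3–4].
- He separates the divisors $\phi^n(E)$ along invariant curves by equivariant blow-ups. This rests on a study of automorphisms of complete local rings [L, §5].
- He finds a curve that moves in two of these divisors, and shows by deformation theory that it is a fibre of a rational fibration [L, §6].

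Lesieutre and Litt [LL] later gave another proof of the separation theorem, valid in all dimensions. It uses a non-reduced dynamical Mordell–Lang theorem, proved by $p$-adic methods. I know of no other approach to Theorem 1.

### What is new

We replace all three stages by a computation of a transcendence degree. It needs no local dynamics, no deformation theory and no description of the curves $E\cap\phi^n(E)$. It also proves more.

**Theorem 2.** *Let $\phi$ be a positive entropy automorphism of a $\mathbb Q$-factorial terminal projective threefold $X$. Suppose that the exceptional divisor of some divisorial contraction of $X$ is not $\phi$-periodic. Then $\phi$ itself satisfies (2c), with $X'$ and $S$ integral and projective and with $\rho$ flat.*

In [L], $X$ is smooth, one passes to an iterate, and flatness is obtained only if non-reduced schemes are allowed. Theorem 2 removes one of the two obstructions to the singular case listed in [L, §7], namely that $E$ need not be a smooth ruled surface. We say nothing about the other obstruction, which is flips.

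Several ideas are borrowed, and each is proved again below.

- The nef eigenvector of square zero is due to Truong [T].
- The irrationality argument that opens Lemma 3 is Lesieutre's [L, Lemma 4.7], as is the case division in §3.
- The polynomial relation on $\operatorname{Pic}(X)$ appears in Kawaguchi–Silverman [KS].
- Our field is a version of the dynamical Iitaka fibration of Meng and Zhang [MZ]. They used it to treat non-periodic exceptional divisors for endomorphisms of degree greater than one.
- Lemma 6 is a form of the Chow reduction [N].

The new point is that, for automorphisms, the vanishing of the numbers in (ii) below already bounds the transcendence degree by two, while the negativity of $E$ gives the opposite bound.

### Standard facts on contractions

We use the following [KM, Chapters 1–3], [Mo]. Let $X$ be a $\mathbb Q$-factorial terminal projective threefold. If $K_X$ is not nef, then $\overline{NE}(X)$ has a $K_X$-negative extremal ray $R$. Such a ray has a unique contraction $\pi:X\to Y$, and $\pi^*N^1(Y)=R^\perp$. By uniqueness, an automorphism preserving $R$ descends to $Y$.

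The contraction is *divisorial* if it is birational and its exceptional locus is a prime divisor $E$. In that case $E\cdot R<0$, and $Y$ is $\mathbb Q$-factorial and terminal.

If $X$ is smooth, then either $\dim Y\le 1$, or $\pi$ is a conic bundle over a surface, or $\pi$ is divisorial and $Y$ is as in (3a) or (3b).

## 2. Proof of Theorem 2

In this section $X$ is a $\mathbb Q$-factorial terminal projective threefold and $\phi$ is an automorphism of positive entropy. For Theorem 1 the reader may take $X$ smooth.

### The eigenvector

There are a nonzero nef class $D$ and a positive real number $\lambda\ne1$ such that
$$
\phi^*D=\lambda D,\qquad D^2\cdot x=0\quad\text{for all }x\in N^1(X). \tag{i}
$$
To see this, choose $f\in\{\phi,\phi^{-1}\}$ so that the spectral radius $\delta$ of $f^*$ on $N^1(X)$ is as large as possible. Then $\delta>1$. The Perron–Frobenius theorem [Bi], applied to the nef cone, gives a nonzero nef class $D$ with $f^*D=\delta D$. For every $x$ we have
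$$
D^2\cdot (f^{-1})^*x=\delta^2\,D^2\cdot x .
$$
Since $\delta^2$ exceeds the spectral radius of $(f^{-1})^*$, the linear form $x\mapsto D^2\cdot x$ is zero. This proves (i), with $\lambda=\delta^{\pm1}$.

Both $\phi^*$ and its inverse preserve the lattice of integral classes, so $\lambda$ is an algebraic unit. The only rational algebraic units are $\pm1$. Hence **$\lambda^n$ is irrational for all $n\neq0$**.

### The field of an orbit

Let $E$ be any prime divisor that is not $\phi$-periodic. The prime divisors $E_n=(\phi^n)^*E$, for $n\in\mathbb Z$, are distinct.

Some nonzero $P\in\mathbb Z[t]$ satisfies $P(\phi^*)=0$ on $\operatorname{Pic}(X)$. Indeed, $\phi^*$ satisfies a monic integral polynomial on the finitely generated group $\operatorname{NS}(X)$. On the abelian variety $\operatorname{Pic}^0(X)$ it satisfies the characteristic polynomial of its action on $H_1(\operatorname{Pic}^0(X),\mathbb Z)$. Take $P$ to be the product of these two polynomials.

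Choose $r>0$ with $rE$ Cartier. Then the nonzero divisor $P(\phi^*)(rE)$ is the divisor of a rational function $u$. Put
$$
u_n=u\circ\phi^n,\qquad L_E=\mathbb C(u_n:n\in\mathbb Z)\subset\mathbb C(X).
$$
We have $\phi^*L_E=L_E$ and $\operatorname{trdeg}L_E\ge1$. Every component of every $\operatorname{div}(u_n)$ is one of the $E_i$, and every $E_i$ occurs in this way.

**Lemma 3.** *If $D|_E$ is a real multiple of a rational class in $N^1(E)$, then $\operatorname{trdeg}L_E\le2$.*

*Proof.* By hypothesis there is $c\in\mathbb R$ such that all the numbers $t_n=D\cdot E\cdot E_n$ lie in $c\,\mathbb Q$. Pulling back by $\phi^n$ gives $t_{-n}=\lambda^nt_n$. For $n\ne0$ the number $\lambda^n$ is irrational, so $t_n=0$. Pulling back by powers of $\phi$, we get
$$
D\cdot E_i\cdot E_j=0\qquad(i\ne j). \tag{ii}
$$

Suppose that three of the $u_n$ are algebraically independent. Choose an effective Cartier divisor $B$, supported on finitely many $E_i$, that bounds their poles. The monomials in these three functions give $h^0(mB)\ge\binom{m+3}{3}$, so $B$ is big. By Kodaira's lemma, after replacing $B$ by a multiple we can write
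$$
B\sim H+N,\qquad H\text{ very ample},\quad N\text{ effective}.
$$

The orbit is infinite, so some $E_n$ is not a component of $B+N$. By (ii),
$$
0=D\cdot B\cdot E_n=D\cdot H\cdot E_n+D\cdot N\cdot E_n .
$$
Both terms on the right are nonnegative because $D$ is nef. Hence $D\cdot H\cdot E_n=0$.

If $H'$ is any ample class, then $mH-H'$ is ample for large $m$, and so
$$
0\le D\cdot H'\cdot E_n\le m\,D\cdot H\cdot E_n=0 .
$$
Therefore, for every $i$,
$$
D\cdot H\cdot E_i=\lambda^{n-i}\,D\cdot(\phi^{n-i})^*H\cdot E_n=0 .
$$
Summing over the components of $B$ gives
$$
0=D\cdot H\cdot B=D\cdot H^2+D\cdot H\cdot N\ge D\cdot H^2 .
$$
But $D\cdot H^2>0$, since $D$ is nef and nonzero. This is a contradiction. ∎

**Lemma 4.** *Let $E$ be the exceptional divisor of a divisorial contraction $\pi:X\to Y$, periodic or not. The image of $N^1(X)\to N^1(E)$ has dimension at most two. If $x\in N^1(X)$ and $x^2\cdot E=0$, then $x|_E$ is a real multiple of a rational class.*

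*Proof.* We have $N^1(X)=\pi^*N^1(Y)\oplus\mathbb RE$. Let $h$ be the pullback of an ample divisor on $Y$. Since $\pi(E)$ is a point or an irreducible curve, $h^2\cdot E=0$, and every class in $\pi^*N^1(Y)$ restricts to a multiple of $h|_E$. So for each $x\in N^1(X)$ there are real numbers $a,b$ with
$$
x|_E=(ah+bE)|_E,\qquad x^2\cdot E=b\,(2a\,h\cdot E^2+b\,E^3).
$$
Taking $x$ ample shows that the rational numbers $h\cdot E^2$ and $E^3$ are not both zero. Thus $x^2\cdot E=0$ forces $(a,b)$ to lie on a line through the origin defined over $\mathbb Q$. ∎

**Lemma 5.** *If $E$ is the exceptional divisor of a divisorial contraction $\pi$ and is not periodic, then $\operatorname{trdeg}L_E\ge2$.*

*Proof.* Otherwise $L_E$ is the function field of a curve. Resolve the rational map from $X$ to this curve and take the Stein factorization. We obtain a resolution $\mu:W\to X$ and a morphism $g:W\to\Gamma$ with connected fibres onto a smooth curve, such that all the $u_m$ come from $\Gamma$.

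Each $E_n$ is a zero or a pole of some $u_m$, so its strict transform lies in a fibre of $g$. All but finitely many fibres are smooth and irreducible. Hence the strict transform of some $E_n$ is a whole fibre $F$, which is nef. Write $\mu^*E_n=F+G$, with $G$ effective and $\mu$-exceptional.

Through a general point of $E_n$ there is a curve $C$ contracted by $\pi\circ\phi^n$. Its strict transform $C'$ is not contained in $\operatorname{Supp}G$. Then
$$
0>E_n\cdot C=(F+G)\cdot C'\ge0,
$$
which is a contradiction. ∎

### From the field to the fibration

The last lemma is formal and holds for any automorphism.

**Lemma 6.** *Let $\mathbb C\subset L\subset\mathbb C(X)$ be a field of transcendence degree two with $\phi^*L=L$. Then $\phi$ satisfies (2c), with $X'$ and $S$ integral and projective and with $\rho$ flat.*

*Proof.* Let $C\subset X\times\operatorname{Spec}L$ be the reduced closure of the image of the natural map from $\operatorname{Spec}\mathbb C(X)$. It is an integral curve over $L$ with function field $\mathbb C(X)$. It is preserved by $\phi\times\sigma$, where $\sigma$ is the automorphism of $\operatorname{Spec}L$ induced by $\phi$. Hence its classifying map $\operatorname{Spec}L\to\operatorname{Hilb}(X)$ is equivariant for the action of $\phi$ on the Hilbert scheme.

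Let $S$ be the reduced closure of the image of this map, and let $\rho:X'\to S$ be the universal family. Then $S$ is integral and projective, $\rho$ is flat with one-dimensional fibres, and $\phi$ acts compatibly on $S$ and on $X'\subset X\times S$.

The generic fibre of $\rho$ is integral, because its base change to $L$ is $C$. By flatness, $X'$ is integral. The composite of the dominant maps $C\to X'\to X$ is an isomorphism on function fields. So $X'\to X$ is birational, and $\dim S=2$. ∎

**Proof of Theorem 2.** Let $E$ be the exceptional divisor. By (i) and Lemma 4, $D|_E$ is a real multiple of a rational class. Lemmas 3 and 5 give $\operatorname{trdeg}L_E=2$. Now apply Lemma 6. ∎

## 3. Proof of Theorem 1

### The case where $K_X$ is not nef

Let $\pi:X\to Y$ be the contraction of a $K_X$-negative extremal ray $R$. There are three possibilities.

*Suppose $\dim Y\le2$.* The hyperplane $R^\perp=\pi^*N^1(Y)$ lies in the cubic hypersurface $\{x^3=0\}\subset N^1(X)$. A cubic contains at most three hyperplanes, so an iterate of $\phi$ preserves $R$ and descends to $Y$.

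If $\dim Y\le1$, then $\dim N^1(X)\le2$. Since $\phi^*$ fixes $K_X\not\equiv0$ and has determinant $\pm1$, its eigenvalues are then $\pm1$, contrary to positive entropy. So $Y$ is a surface and (2b) holds.

*Suppose $\pi$ is divisorial and its exceptional divisor $E$ is periodic.* Pass to an iterate with $\phi(E)=E$. By Lemma 4 and duality, the curves in $E$ span a subspace of $N_1(X)$ of dimension at most two. This subspace is invariant and contains $R$. It contains at most two extremal rays of $\overline{NE}(X)$, so $\phi^2$ preserves $R$. Thus $\phi^2$ descends to $Y$, and (3) holds.

*Suppose $\pi$ is divisorial and $E$ is not periodic.* Then (2c) holds by Theorem 2.

### The case where $K_X$ is nef

By the abundance theorem for threefolds [K], $K_X$ is semiample. The automorphism $\phi$ acts on the canonical ring, so it preserves the canonical fibration. If $\kappa(X)$ is $1$ or $2$, we get (2a). The case $\kappa(X)=3$ is impossible, since a variety of general type has finite automorphism group.

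If $\kappa(X)=0$, then $K_X$ is torsion. By Yau's theorem and Bochner's principle, $X$ has a Kähler metric for which all holomorphic one-forms and vector fields are parallel (see [Be]). Hence the Albanese map is a submersion, and $\dim\operatorname{Aut}^0(X)=q$, where $q=h^{0,1}(X)\le3$.

- If $q=0$, then (1b) holds.
- If $q=1$, the group $\operatorname{Aut}^0(X)$ is normalized by $\phi$ and its general orbits are curves. Its field of invariants is therefore preserved by $\phi$, and has transcendence degree two by Rosenlicht's theorem [R]. Lemma 6 gives (2c).
- If $q=2$, Lemma 6 applied to $\mathbb C(\operatorname{Alb}X)$ gives (2c).
- If $q=3$, then $X$ is an étale cover of an abelian threefold, so (1a) holds.

This completes the proof of Theorem 1. ∎

## 4. Blow-ups

The same lemmas recover [L, Theorem 1.1] and extend it to singular threefolds.

**Corollary 7.** *Let $X=X_0\to X_1\to\dots\to X_s$ be divisorial contractions of $\mathbb Q$-factorial terminal projective threefolds. If $\phi\in\operatorname{Aut}(X)$ is primitive and has positive entropy, then an iterate of $\phi$ descends to a positive entropy automorphism of $X_s$.*

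*In particular, suppose that $X$ is obtained by blow-ups along smooth centres from a smooth projective threefold with no positive entropy automorphism. Then every positive entropy automorphism of $X$ is imprimitive.*

*Proof.* Suppose inductively that $\phi^k$ descends along $\mu:X\to X_j$. The space $N^1(X)$ is the direct sum of $\mu^*N^1(X_j)$ and the span of the $\mu$-exceptional prime divisors. Both summands are invariant under $\phi^k$. The action on the second has finite order, because $\phi^k$ permutes these divisors.

Hence the class $D$ of (i) equals $\mu^*D_j$, where $D_j$ is an eigenvector with positive eigenvalue $\lambda^k\ne1$. The action on $N^1(X_j)$ has determinant $\pm1$, so its spectral radius exceeds $1$. By Perron–Frobenius, the induced automorphism of $X_j$ has positive entropy.

If $j<s$, let $T$ be the exceptional divisor of $X_j\to X_{j+1}$, and let $E\subset X$ be its strict transform. Then $D_j^2\cdot T=D^2\cdot E=0$. By Lemma 4, $D_j|_T$ is a real multiple of a rational class, and so is its pullback $D|_E$.

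If $E$ were not $\phi$-periodic, Lemma 3 would give a $\phi$-invariant field of transcendence degree $1$ or $2$, contradicting primitivity. So $T$ is periodic. As in §3, a further iterate descends to $X_{j+1}$. ∎

## References

- [Be] A. Beauville, *Variétés kähleriennes dont la première classe de Chern est nulle*, J. Differential Geom. 18 (1983), 755–782.
- [Bi] G. Birkhoff, *Linear transformations with invariant cones*, Amer. Math. Monthly 74 (1967), 274–276.
- [K] Y. Kawamata, *Abundance theorem for minimal threefolds*, Invent. Math. 108 (1992), 229–246.
- [KM] J. Kollár and S. Mori, *Birational geometry of algebraic varieties*, Cambridge University Press, 1998.
- [KS] S. Kawaguchi and J. H. Silverman, *Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties*, Trans. Amer. Math. Soc. 368 (2016), 5009–5035.
- [L] J. Lesieutre, *Some constraints on positive entropy automorphisms of smooth threefolds*, Ann. Sci. Éc. Norm. Supér. (4) 51 (2018), 1507–1547; arXiv:1503.07834.
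- [LL] J. Lesieutre and D. Litt, *Dynamical Mordell–Lang and automorphisms of blow-ups*, arXiv:1604.08216.
- [Mo] S. Mori, *Threefolds whose canonical bundles are not numerically effective*, Ann. of Math. 116 (1982), 133–176.
- [MZ] S. Meng and D.-Q. Zhang, *Structures theorems and applications of non-isomorphic surjective endomorphisms of smooth projective threefolds*, arXiv:2309.07005.
- [N] N. Nakayama, *Intersection sheaves over normal schemes*, J. Math. Soc. Japan 62 (2010), 487–595.
- [R] M. Rosenlicht, *Some basic theorems on algebraic groups*, Amer. J. Math. 78 (1956), 401–443.
- [T] T. T. Truong, *On automorphisms of blowups of $\mathbb P^3$*, preprint, 2012; see also arXiv:1501.01515.
- [W] J. A. Wiśniewski, *On contractions of extremal rays of Fano manifolds*, J. Reine Angew. Math. 417 (1991), 141–157.
- [Z] D.-Q. Zhang, *Dynamics of automorphisms on projective complex manifolds*, J. Differential Geom. 82 (2009), 691–722.
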